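# A short proof of the eigenvalue law and the local limits for products of truncated unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Burda, Kieburg and Nagao showed that the eigenvalues of a product of truncated Haar unitary matrices form a determinantal point process. They found its limits in the bulk, at the edge, at the origin and at weak non-unitarity. We give a short proof of all these statements. The joint density is identified by its moments, which Schur orthogonality gives at once, so no matrix density or Jacobian is needed. The limits follow from elementary estimates for a single polynomial with real roots. The truncations may have different sizes throughout.

## 1. Statement

Let $N,M,L_1,\dots,L_M$ be positive integers. Let $U_j\in \mathrm U(N+L_j)$ be independent and Haar distributed, let $X_j$ be the upper left $N\times N$ block of $U_j$, and put $X=X_M\cdots X_1$.

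Let $A$ be the multiset obtained by listing $1,\dots,L_j$ for each $j$. It has $\ell=L_1+\dots+L_M$ elements. Define
$$P(s)=\prod_{a\in A}\Big(1+\frac sa\Big),\qquad\text{so that}\qquad P(k)=\prod_{j=1}^M\binom{L_j+k}{k}\quad(k=0,1,\dots).$$

Let $(E_a)_{a\in A}$ be independent exponential variables of mean one. For $\kappa>-1$, the sum $S_\kappa=\sum_a E_a/(a+\kappa)$ has density
$$f_\kappa(x)=\prod_a(a+\kappa)\int_{t_a\ge0,\ \sum t_a=x}e^{-\sum_a(a+\kappa)t_a}\,dt\qquad(x>0),\tag{1}$$
and $f_\kappa(x)=0$ for $x\le0$. The integral is over $\ell-1$ of the coordinates, so the simplex has volume $x^{\ell-1}/(\ell-1)!$. Clearly
$$f_\kappa(x)=P(\kappa)e^{-\kappa x}f_0(x),\qquad \mathbb E\,e^{-sS_0}=\frac1{P(s)}\quad(\operatorname{Re}s>-1).\tag{2}$$

On $\mathbb C\setminus\{0\}$ define the weight and the kernel
$$w(z)=\frac{f_0(-\log|z|^2)}{\pi|z|^2},\qquad K(u,v)=\sqrt{w(u)w(v)}\sum_{k=0}^{N-1}P(k)(u\bar v)^k .$$
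Thus $w$ is the density of $e^{-S_0/2}$ times an independent uniform phase, and (2) gives
$$\int z^k\bar z^{\,l}\,w(z)\,d^2z=\frac{\delta_{kl}}{P(k)}.\tag{3}$$
This is the weight of [1]. Indeed, as a function of $|z|^2$, $\pi w$ has Mellin transform $1/P(s-1)=\prod_j L_j!\,\Gamma(s)/\Gamma(s+L_j)$. Hence, in terms of the Meijer $G$-function,
$$w(z)=\frac{L_1!\cdots L_M!}{\pi}\,G^{M,0}_{M,M}\Big({L_1,\dots,L_M\atop 0,\dots,0}\,\Big|\,|z|^2\Big),\qquad 0<|z|<1.$$

The main result of [1] consists of an exact formula and its scaling limits. We state these as two theorems.

**Theorem 1.** *The eigenvalues of $X$, in uniformly random order, have density*
$$p(z_1,\dots,z_N)=\frac{P(0)\cdots P(N-1)}{N!}\prod_{i<r}|z_i-z_r|^2\prod_{i=1}^Nw(z_i).$$
*Their $n$-point correlation function is $\det[K(z_i,z_r)]_{i,r\le n}$.*

For kernels, write $K_N\rightsquigarrow K_\infty$ if $c_N(\xi)\overline{c_N(\eta)}K_N(\xi,\eta)\to K_\infty(\xi,\eta)$ locally uniformly, for some functions $c_N$ of modulus one. These factors cancel in determinants, so all correlation functions then converge locally uniformly. For $\tau\in[-\infty,\infty]$ put
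$$\mathcal K_\tau(\xi,\eta)=\frac1{2\pi}\,e^{\xi\bar\eta-|\xi|^2/2-|\eta|^2/2}\,\operatorname{erfc}\Big(\frac{\xi+\bar\eta-\tau}{\sqrt2}\Big),$$
where the last factor means $2$ if $\tau=\infty$ and $0$ if $\tau=-\infty$. So $\mathcal K_\infty$ is the Ginibre bulk kernel and $\mathcal K_0$ is the Ginibre edge kernel.

**Theorem 2.** *Fix $M$ and let $N\to\infty$.*

**(a) Bulk and edge.** *Suppose $L_j/N\to\alpha_j\in(0,\infty)$, and put $q(t)=\prod_j t/(t+\alpha_j)$. For $0<|z|<1$ define $t>0$ by $q(t)=|z|^2$, and let $\rho(z)=1/(\pi q'(t))$. Let $z_N\to z$ and $\delta_N=(z_N/|z_N|)(\pi N\rho(z))^{-1/2}$. Then*
$$|\delta_N|^2K(z_N+\delta_N\xi,\;z_N+\delta_N\eta)\rightsquigarrow
\begin{cases}\mathcal K_\infty(\xi,\eta)&\text{if }|z|^2<q(1),\\ \mathcal K_0(\xi,\eta)&\text{if }|z_N|^2=\prod_jN/(N+L_j),\\ 0&\text{if }|z|^2>q(1).\end{cases}$$
*The mean density $N^{-1}K(z,z)$ tends to $\rho(z)\mathbf 1_{\{|z|^2<q(1)\}}$ in $L^1(\mathbb C)$, and pointwise for $|z|^2\ne0,q(1)$.*

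**(b) Origin.** *Suppose every $L_j\to\infty$, and put $\Lambda=L_1\cdots L_M$. Locally uniformly for $\xi,\eta\neq0$,*
$$\frac1\Lambda K\Big(\frac\xi{\sqrt\Lambda},\frac\eta{\sqrt\Lambda}\Big)\to\frac1\pi\sqrt{W(|\xi|^2)W(|\eta|^2)}\sum_{k=0}^\infty\frac{(\xi\bar\eta)^k}{(k!)^M},$$
*where $W(x)=G^{M,0}_{0,M}(0,\dots,0\,|\,x)=\frac1{2\pi}\int_{\mathbb R}\Gamma(1+iy)^Mx^{-1-iy}\,dy$.*

**(c) Weak non-unitarity.** *Suppose the $L_j$ are fixed. Locally uniformly for $\operatorname{Re}\xi,\operatorname{Re}\eta>0$,*
$$\frac1{N^2}K\Big(1-\frac\xi N,1-\frac\eta N\Big)\to\frac{(4\operatorname{Re}\xi\operatorname{Re}\eta)^{(\ell-1)/2}}{\pi(\ell-1)!}\int_0^1t^\ell e^{-t(\xi+\bar\eta)}\,dt .$$
*The left side vanishes if $\operatorname{Re}\xi\le0$ or $\operatorname{Re}\eta\le0$. The measure $N^{-1}K(z,z)\,d^2z$ converges weakly to the uniform law on the unit circle.*

When all $\alpha_j=\alpha$, part (a) gives the radius $(1+\alpha)^{-M/2}$ and the density
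$$\rho(z)=\frac{\alpha}{\pi M}\,\frac{|z|^{2/M-2}}{(1-|z|^{2/M})^2}$$
of [1]. Three constants in our limit kernels correct slips in [1]; see Section 6.

## 2. Earlier proofs, and what is new

**The exact formula.** For $M=1$, Theorem 1 is due to Życzkowski and Sommers [2]. For general $M$ it was obtained in [1], by Adhikari, Reddy, Reddy and Saha [3], and by Ipsen and Kieburg [4]. Following Akemann and Burda [5], these proofs triangularise the factors simultaneously, use the Jacobian of that decomposition, and integrate out the triangular parts.

A further difficulty is that $X_j$ has no density when $L_j<N$. This is handled by matrix delta functions in [1], and by approximation of Haar measure and the co-area formula in [3]. Kieburg and Kösters [6] later gave a general route through singular values and the spherical transform, for bi-unitarily invariant matrices with a density.

**The limits.** In [1] the bulk and edge limits are derived for equal $L_j$ by saddle point approximations, without error estimates. Liu and Wang [7] proved them, also for unequal $L_j$, by developing a saddle point method for singular multivariate integrals. In [8] they let $M$ grow, with equal truncations proportional to $N$, using Gamma function estimates and one-dimensional steepest descent. Part (b), and part (c) for equal $L_j$, are in [1]. Part (c) for unequal $L_j$ is predicted in [1] and left open in the survey [9].

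**What is new** is the proof.

1. Theorem 1 follows from one moment computation and the Stone–Weierstrass theorem. There is no change of matrix variables, no auxiliary integration, and no distinction between $L_j<N$ and $L_j\ge N$.
2. The bulk, the edge and the macroscopic density follow together from one exact identity and three elementary inequalities. There is no Stirling formula, Hessian or contour deformation.

The same arguments give (c) for unequal $L_j$. They also give the Ginibre limits for varying $M$ and arbitrary $L_j$ with $1\ll\sum_j\min(L_j,N)\ll N^2$ (Remark 4).

**Borrowed ideas.** Orthogonality of Schur polynomials of non-Hermitian random matrices is well known, and is used in particular to average characteristic polynomials [10, 11, 12]. The case $M=1$ of formula (5) below is stated in [12]; see also [13]. I have not found it used to derive the eigenvalue density. Symmetric polynomials serve as test functions for singular values in [14].

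Section 4 uses Cramér's exponential tilting and the Fourier proof of the local limit theorem. The tilt plays the role of the saddle point in [1, 8]. Densities such as $f_\kappa$ are Pólya frequency functions in the sense of Schoenberg; see [15] for their role in random matrix theory.

## 3. Proof of Theorem 1

We use three textbook facts. The first two are purely algebraic, and the third holds for every compact group.

**(F1)** [16, §I.3] Let $\Delta(z)=\prod_{i<r}(z_i-z_r)$. As $\lambda$ ranges over the partitions with at most $N$ parts, the Schur polynomials $s_\lambda(z)=\det[z_i^{\lambda_r+N-r}]_{i,r\le N}/\Delta(z)$ form a basis of the symmetric polynomials in $N$ variables. For a matrix $T$, we write $s_\lambda(T)$ for the value at its eigenvalues.

**(F2)** [17, §6.1] Let $\lambda$ have at most $n$ parts. Let $V_\lambda^n\subset(\mathbb C^n)^{\otimes|\lambda|}$ be the image of the Young symmetriser of $\lambda$. This symmetriser is a linear combination of permutations of the tensor factors and does not depend on $n$. For every $n\times n$ matrix $T$, the operator $T^{\otimes|\lambda|}$ preserves $V_\lambda^n$ and has trace $s_\lambda(T)$ there. The $V^n_\lambda$ are pairwise inequivalent irreducible representations of $\mathrm U(n)$, of dimension
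$$d_\lambda(n)=\frac1{H_\lambda}\prod_{i}\prod_{r=1}^{\lambda_i}(n-i+r),$$
where the hook product $H_\lambda$ does not depend on $n$.

**(F3)** (Schur orthogonality.) Take pairwise inequivalent irreducible unitary representations of a compact group, written in orthonormal bases. All their matrix entries are mutually orthogonal under Haar probability measure. An entry of a representation of dimension $d$ has squared norm $1/d$.

**Step 1: the moments of the eigenvalues.** Let $\lambda,\mu$ have at most $N$ parts. Fix an orthonormal basis of $V_\lambda^N$, and let $B^{\lambda,j}$ be the matrix of $X_j^{\otimes|\lambda|}$ on $V^N_\lambda$ in this basis.

The inclusion $\mathbb C^N\subset\mathbb C^{N+L_j}$ gives $V^N_\lambda\subset V_\lambda^{N+L_j}$. Moreover
$$\langle X_j^{\otimes|\lambda|}x,y\rangle=\langle U_j^{\otimes|\lambda|}x,y\rangle\qquad\text{for }x,y\in(\mathbb C^N)^{\otimes|\lambda|},$$
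as one sees on pure tensors. After extending the basis, $B^{\lambda,j}$ is therefore a corner of the matrix of $U_j$ in the irreducible representation $V_\lambda^{N+L_j}$. By (F3),
$$\mathbb E\,B^{\lambda,j}_{ir}\,\overline{B^{\mu,j}_{i'r'}}=\frac{\delta_{\lambda\mu}\delta_{ii'}\delta_{rr'}}{d_\lambda(N+L_j)}.\tag{4}$$

By (F2),
$$s_\lambda(X)=\operatorname{tr}\big(B^{\lambda,M}\cdots B^{\lambda,1}\big)=\sum_{i_1,\dots,i_M}\ \prod_{j=1}^MB^{\lambda,j}_{i_{j+1}i_j},\qquad i_{M+1}=i_1 .$$
This sum has $d_\lambda(N)^M$ terms. By (4) and independence, they are orthogonal to one another and to the terms for any $\mu\neq\lambda$. Hence
$$\mathbb E\,s_\lambda(X)\overline{s_\mu(X)}=\delta_{\lambda\mu}\prod_{j=1}^M\frac{d_\lambda(N)}{d_\lambda(N+L_j)}=\delta_{\lambda\mu}\prod_{i=1}^N\frac{P(N-i)}{P(\lambda_i+N-i)}.\tag{5}$$
For the last equality, put $k=N-i+r$ in the dimension formula. The pair $(i,r)$ contributes $\prod_jk/(k+L_j)=P(k-1)/P(k)$, and the product over $r$ telescopes.

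**Step 2: the moments of $p$.** Expand the determinants $s_\lambda\Delta$ and $s_\mu\Delta$ into monomials. The exponents $\lambda_i+N-i$ are strictly decreasing, so (3) gives
$$\int s_\lambda\overline{s_\mu}\,|\Delta|^2\prod_iw(z_i)\,d^2z_i=\delta_{\lambda\mu}\,\frac{N!}{\prod_iP(\lambda_i+N-i)}.$$
Thus $\int s_\lambda\overline{s_\mu}\,p$ equals the right side of (5). Taking $\lambda$ and $\mu$ empty shows that $p$ is a probability density.

**Step 3: the moments determine the law.** Let $\mathbb D$ be the closed unit disc. Since $\|X\|\le1$, both laws are symmetric probability measures on $\mathbb D^N$. So it suffices to compare them on the compact space $\mathbb D^N/\mathfrak S_N$ of unordered $N$-tuples.

By (F1), the span of the functions $s_\lambda\overline{s_\mu}$ is an algebra. It contains $1$ and is closed under conjugation. It separates unordered tuples, because it contains the coefficients of $\prod_i(x-z_i)$. By Stone–Weierstrass it is dense in the continuous functions, so the two laws agree.

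**Step 4: correlation functions.** This step is standard. By (3), the functions $\varphi_k(z)=\sqrt{P(k)w(z)}\,z^k$, $0\le k<N$, are orthonormal, and $N!\,p=|\det[\varphi_k(z_i)]|^2$. Expand the determinant along the rows $i\le n$. The complementary minors are orthogonal functions of $z_{n+1},\dots,z_N$ with squared norm $(N-n)!$. Therefore
$$\frac{N!}{(N-n)!}\int p\prod_{i>n}d^2z_i=\sum_{|I|=n}\big|\det[\varphi_k(z_i)]_{i\le n,\,k\in I}\big|^2=\det[K(z_i,z_r)]_{i,r\le n},$$
by the Cauchy–Binet formula. ∎

## 4. The bulk and the edge

Given $0<|z|<1$, put $m=-\log|z|^2$ and define $\kappa>-1$ and $\sigma>0$ by
$$\sum_{a\in A}\frac1{a+\kappa}=m,\qquad\sigma^2=\sum_{a\in A}\frac1{(a+\kappa)^2}.\tag{6}$$
The first sum decreases strictly from $\infty$ to $0$, so $\kappa$ exists and is unique. The variable $S_\kappa$ has mean $m$ and variance $\sigma^2$.

**Proposition 3.** *Let $N$, $M$, the $L_j$ and $z$ vary along any sequence for which*
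$$\sigma\to0,\qquad\sigma\kappa\to\infty,\qquad\sigma(N-\kappa)\to\tau\in[-\infty,\infty].$$
*Then $\sigma^2|z|^2K(ze^{\sigma\xi},ze^{\sigma\eta})\rightsquigarrow\mathcal K_\tau(\xi,\eta)$.*

**Proof.** Put
$$b_a=\frac1{\sigma(a+\kappa)},\qquad F(y)=\prod_{a\in A}(1+b_ay)e^{-b_ay}.$$
Then $\sum_a b_a^2=1$, and $\varepsilon:=\max_ab_a=1/(\sigma(1+\kappa))\to0$. Let $g(x)=\sigma f_\kappa(m-\sigma x)$. This is the density of $(m-S_\kappa)/\sigma=\sum_ab_a(1-E_a)$, whose characteristic function is $1/F(iy)$.

*An exact identity.* Let $u=ze^{\sigma\xi}$, $v=ze^{\sigma\eta}$, $\zeta=\xi+\bar\eta$ and $y_k=\sigma(k-\kappa)$. By (2) and (6),
$$\pi|u|^2w(u)=\frac{g(2\operatorname{Re}\xi)\,|u|^{-2\kappa}}{\sigma P(\kappa)},\qquad F(y_k)=\frac{P(k)}{P(\kappa)}\,e^{-(k-\kappa)m}.$$
Since $u\bar v=e^{-m+\sigma\zeta}$, the definition of $K$ becomes
$$\sigma^2|uv|\,K(u,v)=\frac{e^{i\kappa\sigma\operatorname{Im}\zeta}}{\pi}\sqrt{g(2\operatorname{Re}\xi)\,g(2\operatorname{Re}\eta)}\ \cdot\ \sigma\sum_{k=0}^{N-1}F(y_k)e^{y_k\zeta}.\tag{7}$$

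*Three inequalities.* Once $\varepsilon^2\le1/2$, we have
$$|\log F(y)+y^2/2|\le\varepsilon|y|^3\qquad(y\in\mathbb C,\ \varepsilon|y|\le\tfrac12),\tag{8}$$
$$|F(iy)|\ge1+y^2/2\qquad(y\in\mathbb R),\tag{9}$$
$$0<F(y)\le\exp\Big(-\frac{y^2}{2(1+\varepsilon|y|)}\Big)\qquad(y>-1/\varepsilon).\tag{10}$$

- For (8), sum the bound $|\log(1+t)-t+t^2/2|\le|t|^3$, valid for $|t|\le\frac12$, over $t=b_ay$.
- For (9), expand the product: $\prod_a(1+b_a^2y^2)\ge1+y^2+\frac12(1-\sum_a b_a^4)y^4$, and $\sum_a b_a^4\le\varepsilon^2\le\frac12$.
- For (10), sum the bound $t-\log(1+t)=\int_0^t\frac{s\,ds}{1+s}\ge\frac{t^2}{2(1+|t|)}$, valid for $t>-1$, over $t=b_ay$.

In particular, by (8), $F(y)\to e^{-y^2/2}$ locally uniformly on $\mathbb C$.

*The weight.* The bound $\varepsilon^2\le\frac12$ forces $\ell\ge2$, so $g$ is continuous. Fourier inversion, (9) and dominated convergence give, uniformly in $x$,
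$$g(x)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-ixy}}{F(iy)}\,dy\ \to\ \frac{e^{-x^2/2}}{\sqrt{2\pi}}.\tag{11}$$

*The sum.* Fix $R>1$ and let $|\zeta|\le R-1$. Eventually $\sigma\le1$ and $\varepsilon\le1/(4R)$. Then
$$\frac{y^2}{2(1+\varepsilon|y|)}\ge\min\Big(\frac{y^2}4,\frac{|y|}{4\varepsilon}\Big)\ge R|y|-R^2 .$$
As $y_k\ge-\sigma\kappa>-1/\varepsilon$, (10) gives $|F(y_k)e^{y_k\zeta}|\le e^{R^2-|y_k|}$.

Consider the step function equal to $F(y_k)e^{y_k\zeta}$ on $[y_k,y_{k+1})$ for $0\le k<N$, and to zero elsewhere. It is bounded by $e^{R^2+1-|y|}$. The mesh $\sigma$ tends to $0$, while $y_0\to-\infty$ and $y_N\to\tau$. So at each $y\ne\tau$ it tends to $\mathbf 1_{\{y<\tau\}}e^{-y^2/2+y\zeta}$, uniformly in $\zeta$. By dominated convergence, uniformly for $|\zeta|\le R-1$,
$$\sigma\sum_{k=0}^{N-1}F(y_k)e^{y_k\zeta}\to\int_{-\infty}^\tau e^{-y^2/2+y\zeta}\,dy=\sqrt{\frac\pi2}\;e^{\zeta^2/2}\operatorname{erfc}\Big(\frac{\zeta-\tau}{\sqrt2}\Big).\tag{12}$$

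Insert (11) and (12) into (7). Use $|uv|/|z|^2\to1$ and the identity
$$\xi^2/2-(\operatorname{Re}\xi)^2=-|\xi|^2/2+i\operatorname{Re}\xi\operatorname{Im}\xi,$$
together with the same identity for $\bar\eta$. The claim follows, with $c_N(\xi)=\exp(-i(\kappa\sigma+\operatorname{Re}\xi)\operatorname{Im}\xi)$. ∎

**Proof of Theorem 2(a).** Let $\kappa,\sigma$ be given by (6) at the point $z_N$. Define $x_N>0$ by $|z_N|^2=\prod_jx_N/(x_N+L_j)$. By monotonicity, $x_N/N\to t$. For all $x>0$,
$$\sum_{a=1}^L\frac1{a+x}\le\log\frac{x+L}{x}\le\sum_{a=1}^L\frac1{a+x-1}.$$
Summing over $L=L_1,\dots,L_M$ and comparing with (6) gives
$$x_N-1\le\kappa\le x_N.\tag{13}$$
Thus $\kappa/N\to t$, and by Riemann sums
$$N\sigma^2\to\sum_j\int_0^{\alpha_j}\frac{ds}{(s+t)^2}=\sum_j\Big(\frac1t-\frac1{t+\alpha_j}\Big)=\frac{q'(t)}{q(t)}=\frac1{\pi|z|^2\rho(z)}.$$
So Proposition 3 applies, with $\tau=\infty$ if $t<1$, with $\tau=-\infty$ if $t>1$, and, by (13), with $\tau=0$ if $x_N=N$.

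The last display also gives $\delta_N/(\sigma z_N)\to1$. Hence $z_N+\delta_N\xi=z_Ne^{\sigma\xi_N}$ with $\xi_N\to\xi$ locally uniformly. This proves the three kernel limits.

Taking $z_N=z$ and $\xi=\eta=0$ gives the pointwise limit of $N^{-1}K(z,z)$ for $|z|<1$. For $|z|\ge1$ the kernel is zero. The limit has total mass $\int_0^1\pi q'(t)\,dt/(\pi q'(t))=1$, so Scheffé's lemma gives convergence in $L^1$. ∎

**Remark 4.** Inequality (13) holds for all $M$ and $L_j$. Fix $t\in(0,1]$, take $|z|^2=\prod_jtN/(tN+L_j)$, and put $D=\sum_j\min(L_j,N)$. Then $tN-1\le\kappa\le tN$. For $\kappa>0$,
$$\frac{\min(L,N)}{(N+\kappa)^2}\le\sum_{a=1}^L\frac1{(a+\kappa)^2}\le\min\Big(\frac L{\kappa^2},\frac1\kappa\Big),$$
so $\sigma^2$ is of order $D/N^2$. Whenever $D\to\infty$ and $D/N^2\to0$, Proposition 3 therefore gives the Ginibre bulk kernel for $t<1$ and the Ginibre edge kernel for $t=1$.

## 5. The origin and weak non-unitarity

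**Proof of Theorem 2(b).** Euler's formula
$$\Gamma(1+s)=\lim_{L\to\infty}L^s\prod_{a=1}^L(1+s/a)^{-1}$$
shows that $\Lambda^s/P(s)\to\Gamma(1+s)^M$ for $\operatorname{Re}s>-1$. We use this at $s=iy$ for the weight and at $s=k$ for the sum.

Once $L_1\ge2$, we have $|P(iy)|\ge|1+iy|\,|1+iy/2|\ge1+y^2/2$. Fourier inversion of (2) and dominated convergence give, locally uniformly for $\xi\ne0$,
$$\frac\pi\Lambda\,w\Big(\frac\xi{\sqrt\Lambda}\Big)=\frac1{2\pi}\int_{\mathbb R}\frac{\Lambda^{iy}}{P(iy)}\,|\xi|^{-2-2iy}\,dy\to W(|\xi|^2).$$

The coefficient of $(\xi\bar\eta)^k$ in the sum is
$$\frac{P(k)}{\Lambda^k}=\prod_{j=1}^M\prod_{r=1}^k\Big(\frac1r+\frac1{L_j}\Big)\to\frac1{(k!)^M}.$$
Let $R\ge1$ and $|\xi\bar\eta|\le R$. Once all $L_j\ge2R$, the $k$th term is at most $R^k\prod_{r\le k}(\frac1r+\frac1{2R})^M$ in modulus. These bounds are summable by the ratio test, so the sum converges uniformly to $\sum_k(\xi\bar\eta)^k/(k!)^M$. ∎

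The point $0$ is excluded because the weights are infinite there when $M\ge2$. For $M=1$ we have $w(z)=\frac{L_1}\pi(1-|z|^2)^{L_1-1}$ in the disc, so the convergence is locally uniform on all of $\mathbb C^2$.

**Proof of Theorem 2(c).** Let $C=\prod_{a\in A}a$, $u=1-\xi/N$ and $v=1-\eta/N$. If $\operatorname{Re}\xi\le0$, then $|u|\ge1$ and $w(u)=0$; likewise for $\eta$. So let $\xi,\eta$ range over a compact subset of the open right half-plane.

By (1), $f_0(x)=Cx^{\ell-1}(1+O(x))/(\ell-1)!$ as $x\downarrow0$. Also $-\log|u|^2=2\operatorname{Re}\xi/N+O(N^{-2})$. Hence
$$\frac{N^{\ell-1}}C\,w(u)\to\frac{(2\operatorname{Re}\xi)^{\ell-1}}{\pi(\ell-1)!}.$$
Uniformly for $0\le k<N$, we have $CP(k)/N^\ell=(k/N)^\ell+O(1/N)$ and $(u\bar v)^k=e^{-(\xi+\bar\eta)k/N}+O(1/N)$. So, by Riemann sums,
$$\frac C{N^{\ell+1}}\sum_{k=0}^{N-1}P(k)(u\bar v)^k\to\int_0^1t^\ell e^{-t(\xi+\bar\eta)}\,dt.$$
Together these two limits give the stated kernel.

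Finally, $N^{-1}K(z,z)\,d^2z$ is a rotation invariant probability measure on $\mathbb D$. By (3), the mean of $|z|^2$ under it is $N^{-1}\sum_{k<N}P(k)/P(k+1)$, which tends to $1$. Every weak limit point is therefore rotation invariant and carried by the unit circle, so it is the uniform law. ∎

## 6. Comparison with the formulas printed in [1]

For equal $L_j$, our kernels agree with those in the arXiv text of [1], apart from three slips there. Each can be checked independently of our proof.

1. **Bulk** ([1, §3.1.2]). The coefficient $2\pi\rho$ in the exponent should be $\pi\rho$. The latter is what results from multiplying the expansions of the series and the weight given there.

2. **Edge** ([1, §3.1.3]). A factor $\frac12$ is missing in front of $\operatorname{erfc}$. Without it the density would tend to twice the bulk value on the inner side of the edge.

3. **Weak non-unitarity** ([1, §3.2.2]). The integral in Theorem 2(c) equals $(-\partial_s)^\ell\big[(1-e^{-s})/s\big]$ at $s=\xi+\bar\eta$, whereas [1] evaluates at $(\xi+\bar\eta)/M$. Our limiting density has integral $1/(2\pi)$ over $\xi\in(0,\infty)$, as it should for $N$ eigenvalues along a circle of rescaled length $2\pi N$. The printed formula gives $M^\ell/(2\pi)$.
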